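# On the Number of Spheres in the Optimal Input of Vector Gaussian Channels With Bounded Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity-achieving input of the $n$-dimensional Gaussian channel with peak power $u_p$ and average power $u_a$ is known to be supported on finitely many concentric spheres. In this paper, the number of spheres and the distribution of their radii are determined asymptotically, for every fixed $n$ and uniformly in $u_a$. Both are given by the solution of one first-order differential equation. When $u_a\gg u_p^{2/3}$, the number is asymptotic to $\frac{3}{8\pi}(\frac{3\pi}{2})^{1/3}u_p^{2/3}$. When $u_a\ll u_p^{2/3}$, it is asymptotic to $u_p(1+p)/(8p\sqrt{1+2p})$, where $p=u_a/n$, and the radii follow a semicircle law. The exact exponent of the capacity loss caused by the peak constraint is also obtained.

## I. Introduction

Smith [1] showed that the scalar Gaussian channel under peak and average power constraints has a unique optimal input, with finitely many mass points. Shamai and Bar-David [2] treated the quadrature channel. Rassouli and Clerckx [3] proved that, in every dimension, the optimal input is a mixture of uniform distributions on finitely many concentric spheres. These proofs are by contradiction and do not say how many spheres there are.

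Let $A$ denote the peak amplitude. The range of $A$ in which one sphere is optimal was found in [4]. Dytso, Yagli, Poor and Shamai [5] bounded the number of spheres by $O(A^2)$ under the peak constraint, and obtained the same bound for the scalar channel under both constraints.

More is known for the scalar channel with only a peak constraint. Abbott and Machta [6] predicted growth as $A^{4/3}$, and lower bounds of order $A\sqrt{\log A}$ and $A^{4/3}$ were proved in [7] and [8]. Very recently, Fan, Zou, Gao and Wang [9] and Li [10] proved that the number of mass points is asymptotic to $\frac{3}{4\pi}(\frac{3\pi}{2})^{1/3}A^{4/3}$, and found their limiting distribution. Both proofs compare the optimal input with its reflections or translates, which are not symmetries of the radial problem. To our knowledge, even the order of growth was open for $n\ge2$, and for $n=1$ with an average constraint. The contributions of this paper are as follows.

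- The finiteness theorem of [3] is sharpened to an asymptotic formula for the number and the radii of the spheres. It holds in every fixed dimension and for the whole range of the average power.
- It is shown that the growth changes from $A^{4/3}$ to $A^2$ as the average power decreases, and the transition is described exactly. For fixed average power, the quadratic order in [5] is the true one.
- For fixed average power, Polyanskiy and Wu [11] showed that the scalar capacity is $e^{-\Theta(A^2)}$ below the Shannon capacity. The constant in this exponent is determined in every dimension.

The main tool is a comparison principle for the radii. It is a nonlinear version of the Chebyshev–Markov–Stieltjes theory of quadrature [12], [13]; see [14] for topological existence proofs in the linear case. Counting sign changes in this problem goes back to [5]. The two-stage heat flow, and the half-period phase shift behind the exponent $4/3$, appear in [10]. The band-limited test in Appendix C is also used in [9], and Gaussian quadrature was applied to constellations in [15]. No result of [6]–[11] is assumed.

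The paper is organized as follows. Section II gives the model and a normalized form of the optimality conditions. Section III states the results, and Section IV concludes. The proofs are in the appendices.

## II. System Model and Preliminaries

The channel is $\mathbf Y=\mathbf X+\mathbf Z$ in $\mathbb R^n$, with $\mathbf Z\sim N(\mathbf 0,\mathbf I_n)$. Its capacity under $|\mathbf X|^2\le u_p$ and $E|\mathbf X|^2\le u_a\le\infty$ is $C(u_p,u_a)$, in nats. Put $A=\sqrt{u_p}$ and $p=u_a/n$. Throughout, $n\geq1$ is fixed, and limits are taken as
$$u_p+u_p/u_a\to\infty,\qquad u_p\ge1. \tag{1}$$
The letters $c,C$ denote positive constants. Let $\phi_t$ be the density of $N(\mathbf 0,t\mathbf I_n)$, and let $P_t$ be convolution with $\phi_t$. Radial functions are written as functions of the radius. The *radii* of a radial measure are the values of $|x|$ on its support.

By [3] (by [1] for $n=1$), the optimal input is unique and radial, with finitely many radii $\rho_1<\dots<\rho_N$. Moreover, there is $\lambda\ge0$, with $\lambda=0$ if $u_a\ge u_p$, such that the output density $f$ satisfies
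$$-P_1\log f(x)\le h(\mathbf Y)+\lambda(|x|^2-u_a),\qquad |x|\le A, \tag{2}$$
with equality on the support. Averaging (2) over any other input gives
$$C(u_p,u)\le C(u_p,u_a)+\lambda(u-u_a). \tag{3}$$
Taking $u=0$ shows that $2\lambda\le\log(1+p)/p<1$. Define
$$\delta=2\lambda,\qquad\gamma=1-\delta,\qquad a=A/\sqrt\gamma,\qquad f_0(y)=e^{-h(\mathbf Y)+\lambda(u_a+n-|y|^2)} .$$
Completing the square gives $f(y)/f_0(y)=F(\sqrt\gamma\,y)$, where $F=P_1\nu$ and $\nu$ is a positive radial measure with radii $x_j=\rho_j/\sqrt\gamma$. For any positive radial measure $\nu'$, put
$$V[\nu']=P_\gamma\log P_1\nu' .$$
With $V=V[\nu]$ and $\xi_j=\gamma x_j$, condition (2) becomes
$$V\ge0\ \text{ on }[0,\gamma a],\qquad V(\xi_j)=0 . \tag{4}$$
Let $\ell=\log F$. Since $\ell(y)=\log\nu(\mathbb R^n)+O((a+|y|)^2)$ and $V(\xi_1)=0$,
$$|\ell(y)|\le C(a+|y|)^2. \tag{5}$$

**Lemma 1.** If $p>A^{3/2}$, then $\delta=o(A^{-4/3})$. If $p\le A^{3/2}$, then $\delta\sim1/(1+p)$ and $\gamma\sim p/(1+p)$.

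*Proof.* The first claim follows from $\delta\le\log(1+p)/p$. In the second case $A^2/p\to\infty$. Take a Gaussian input of variance $p'\in[p/2,2p]$ per coordinate, and reveal whether its norm exceeds $A$. This gives
$$0\le\tfrac n2\log(1+p')-C(u_p,np')\le Ce^{-cA^2/p}\log(2+A^2)=o(\min(1,p^2)).$$
Insert this in (3) with $u=(1\pm\eta)u_a$, and let $\eta\to0$ slowly. ∎

For $\alpha,\beta\ge0$, not both zero, let $w=w_{\alpha,\beta}$ be the solution, positive on $[0,1)$, of
$$-(w^2)'=\pi\alpha/w+\beta u,\qquad w(1)=0. \tag{6}$$
For $\alpha>0$, existence and uniqueness follow by regarding $u$ as a function of $w$. In particular,
$$w_{\alpha,0}=\big(\tfrac{3\pi}{2}\alpha(1-u)\big)^{1/3},\qquad w_{0,\beta}=\big(\tfrac\beta2(1-u^2)\big)^{1/2}.$$
The solution increases with $\alpha$ and $\beta$. It satisfies $w_{t^3\alpha,t^2\beta}=tw_{\alpha,\beta}$ and $w_{\alpha,\beta}^2\le w_{\alpha,0}^2+w_{0,\beta}^2$. Hence it depends continuously on $(\alpha,\beta)$ in the supremum norm.

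## III. Main Results

Let
$$\kappa_p=\frac{1+p}{p\sqrt{1+2p}},\qquad\kappa_\infty=0,$$
and let $\omega_*$ be the solution, positive on $[0,A)$, of
$$-(\omega_*^2)'(r)=\frac{\pi}{\omega_*(r)}+2\kappa_p^2\,r,\qquad\omega_*(A)=0. \tag{7}$$

**Theorem.** Fix $n\ge1$. In the limit (1), the number of spheres satisfies
$$N\sim\frac1{2\pi}\int_0^A\omega_*(r)\,dr .$$
Moreover, uniformly in $r\in[0,A]$,
$$\#\{j:\rho_j\le r\}=\frac1{2\pi}\int_0^r\omega_*(y)\,dy+o(N).$$

*Proof.* It suffices to prove the claim along a subsequence of any given sequence of parameters. We may therefore assume that either $\gamma\to1$ or $\gamma$ stays away from $1$. The first case is proved in Appendix C, using the comparison principle of Appendix A and the test measures of Appendix B. The second is proved in Appendix D. ∎

**Remark 1.** If $u_a/u_p^{2/3}\to\infty$, in particular if the average constraint is relaxed, then
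$$N\sim\frac3{8\pi}\Big(\frac{3\pi}2\Big)^{1/3}u_p^{2/3}\approx0.2001\,u_p^{2/3},$$
and the limiting density of $\rho_j/A$ is proportional to $(1-u)^{1/3}$. If $u_a/u_p^{2/3}\to0$, then
$$N\sim\frac{(1+p)\,u_p}{8p\sqrt{1+2p}},$$
and the limiting density is proportional to $\sqrt{1-u^2}$.

*Proof.* The function $\omega_*(Au)/\Omega$ solves (6) with $\alpha=A/\Omega^3$ and $\beta=2\kappa_p^2A^2/\Omega^2$. Take $\Omega=A^{1/3}$ or $\Omega=\kappa_pA$, respectively, and use continuity in $(\alpha,\beta)$. ∎

For $n=1$ there are $2N$ or $2N-1$ mass points, so the case $n=1$, $u_a=\infty$ is the counting law of [9], [10].

**Remark 2.** Fix $u_a<\infty$, and let $\tau=\operatorname{arccosh}(1+1/p)$. As $u_p\to\infty$,
$$\frac n2\log(1+p)-C(u_p,u_a)=\exp\Big(-(1+o(1))\,\frac{\tau\coth\tau}{2p}\,u_p\Big).$$

*Proof.* The proof is given at the end of Appendix D. ∎

## IV. Conclusion

The number of spheres in the optimal input, and the distribution of their radii, have been determined to leading order under both power constraints. At this order the dimension enters only through the average power per coordinate. The error terms are not uniform in $n$, so a dimension growing with the peak power is not covered. Non-identity channel matrices are not treated either.

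## Appendix A: A Comparison Principle

Here $\gamma\in(0,1]$ is fixed. Measures are nonzero, positive and radial. Each has finitely many radii, except for Lebesgue measure $\mathcal L$, for which $V[\mathcal L]=0$. A signed radial measure *contains* a sequence of signs if it has these strict signs on some disjoint intervals of radii, taken in increasing order. An interval may be a single point.

**Lemma 2.** Let $\nu_1\ne\nu_2$, let $0\le r_1<\dots<r_k$, and let $e_1,\dots,e_k$ be alternating signs. If $e_i(V[\nu_1]-V[\nu_2])(r_i)\ge0$ for all $i$, then $\nu_1-\nu_2$ contains $(e_1,\dots,e_k)$.

*Proof.* The radial kernel of $P_t$ is $e^{-(r^2+y^2)/2t}\sum_lc_l(ry)^{2l}$ with all $c_l>0$. It is therefore strictly totally positive on $[0,\infty)^2$. For such a kernel, if $\sigma\ne0$ and $e_iP_t\sigma(r_i)\ge0$ for all $i$, then $\sigma$ contains $(e_i)$ [12, Ch. 5]. Apply this first to $\log P_1\nu_1-\log P_1\nu_2$, which has the sign of $P_1(\nu_1-\nu_2)$, and then to $\nu_1-\nu_2$. ∎

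As a first consequence, the optimal measure satisfies
$$x_N=a. \tag{8}$$
Otherwise, by (4), each $\xi_j$ is followed by points where $V\ge0$, so $\nu-\mathcal L$ contains $N$ pairs $(-,+)$. This forces $x_1>0$. Adding the point $0$, where $V\geq0$, then produces $N+1$ plus signs, which is impossible.

**Lemma 3.** For every $z=(z_1,\dots,z_{2m})$ with $0\le z_1<\dots<z_{2m}$, there is a unique measure $\nu^z$ with $m$ radii such that $V[\nu^z](z_i)=0$ for all $i$. Its radii $X_1(z)<\dots<X_m(z)$ are positive and nondecreasing in each $z_i$.

*Proof.* Suppose that $\nu'$ has at most $m$ radii and that $V[\nu']$ vanishes at $z$. By Lemma 2, $\nu'-\mathcal L$ contains $m$ pairs $(-,+)$, so $\nu'$ has exactly $m$ radii, all positive. Since $\nu'-\mathcal L$ cannot contain $m+1$ plus signs, $V[\nu']$ is negative before $z_1$, has strict sign $(-1)^{i+1}$ on $(z_i,z_{i+1})$, and is negative after $z_{2m}$.

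The difference of two distinct solutions would contain both alternating sequences of length $2m$. Each would then have a smaller first radius than the other. This proves uniqueness.

Consider the measures with $m$ radii for which $V[\cdot]$ has $2m$ positive zeros. Since these zeros are sign changes, the masses and radii of such measures form an open subset of $\mathbb R^{2m}$. The map to the zeros is continuous and injective, so its image $\mathcal Z$ is open by invariance of domain.

Suppose that $z,z'\in\mathcal Z$ differ only in that $z_i<z_i'$. The signs found above give $(-1)^l(V[\nu^{z'}]-V[\nu^z])(z_l)\ge0$ for all $l$. By Lemma 2, $X_j(z)<X_j(z')$ for all $j$.

The set $\mathcal Z$ contains points with $z_1$ arbitrarily large. Indeed, put surface density $10$ on the spheres of radii $L,2L,\dots,mL$. For large $L$, the function $V[\cdot]$ is positive at these radii and negative at the odd multiples of $L/2$.

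Given $z$, move to it along a segment from a coordinatewise larger point of $\mathcal Z$. The radii decrease, so they stay bounded. The total mass stays bounded away from $0$ and $\infty$, because $V[\cdot]$ vanishes at a bounded point. By the first paragraph, every limit measure is again a solution. Together with openness, this shows that the solution continues to $z$. Monotonicity extends to $z_1=0$ by taking limits. ∎

**Lemma 4.** Let $z\le z'$ coordinatewise, and suppose that for $1\le i\le2m$,
$$(-1)^iV[\nu_1](z_i)\le0\le(-1)^iV[\nu_2](z_i').$$
Then, for $1\le j\le m$, the $j$th smallest radius of $\nu_1$ is at most the $(m+1-j)$th largest radius of $\nu_2$. If $\nu_1(\{0\})>0$, $z_1=0$ and $V[\nu_1](0)=0$, the condition on $\nu_1$ at $z_2$ may be dropped.

*Proof.* Unless $\nu_1=\nu^z$, the measure $\nu_1-\nu^z$ contains $m$ pairs $(+,-)$. Hence the $j$th smallest radius of $\nu_1$ is at most $X_j(z)$. Similarly, the $(m+1-j)$th largest radius of $\nu_2$ is at least $X_j(z')\ge X_j(z)$.

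In the last case, use the points $z_1,z_3,z_4,\dots,z_{2m}$ with signs $(-,+,\dots,-)$. This places a radius of $\nu_1$ between any two consecutive $X_j(z)$, and the radius $0$ precedes $X_1(z)$. ∎

## Appendix B: Test Measures

Call a real function $\omega$ on $I=[r_-,r_+]$ an *$\varepsilon$-profile* if:

- $\omega\ge1/2$ on $I$, and $\omega(r_\pm)=1/2$;
- for each $r\in I$, we have $\omega(r)\le\varepsilon r$, and $\omega$ is holomorphic with $|\omega'|\le\varepsilon$ in the disc $|z-r|\le\omega(r)/\sqrt\varepsilon$.

Let $\theta$ be a real primitive of $\omega$. Let $y_j\in I$ be the solutions of $\theta(y_j)=2\pi j$, and assume that there is at least one. In this appendix, $o(1)$ refers to $\varepsilon,\delta\to0$.

For $0<t\le2$ and $|z-r|=O(\omega(r))$, the equation $\zeta=z+it\omega(\zeta)$ has a unique solution in the disc, by contraction. Put
$$S_t(z)=i\theta(\zeta)-\frac{(\zeta-z)^2}{2t},\qquad S=S_{1+\gamma},\qquad\psi(r)=\operatorname{Im}S(r).$$
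Then $\partial_zS_t=i\omega(\zeta)$, $\partial_tS_t=-\omega(\zeta)^2/2$, and $S_0=i\theta$. In particular, $\psi'=(1+o(1))\omega$.

For $z=r$, the number $\operatorname{Im}\omega(\zeta)^2$ equals $\operatorname{Im}\zeta=(1+o(1))t\omega(r)$ times the mean of $\operatorname{Re}(\omega^2)'$ on the vertical segment below $\zeta$. Integrating in $t$ gives
$$\psi-\theta=-(1+o(1))\,\omega d,$$
where $d(r)$ is an average of $\operatorname{Re}(\omega^2)'$ over points within $3\omega(r)$ of $r$. Thus $\psi-\theta=O(\varepsilon\omega^2)$. Consequently, if $\psi(z)=2\pi j+b$ with $|b|\le2\pi$, then
$$y_j-z=-(1+o(1))\,d(z)-(1+o(1))\,b/\omega(z). \tag{9}$$

**Lemma 5.** For each $\eta\in(0,1)$ there are $\omega_1\ge10$ and $b_0\in(0,1/2)$ with the following property. If $\varepsilon$ and $\delta$ are small enough, there is a positive measure $\tilde\nu$ with radii $y_j$ such that, within distance $2$ of $I$:

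1. $V[\tilde\nu]<0$ where $\psi\in\pi+2\pi\mathbb Z$;
2. $V[\tilde\nu]>0$ where $|\psi-2\pi j|\le b_0$ for some radius $y_j$;
3. $V[\tilde\nu]>0$ where $\omega\ge\omega_1$ and $\operatorname{dist}(\psi,2\pi\mathbb Z)\le\pi-\eta$.

*Proof.* Write $\Theta=e^{i\theta}$, $G_t=P_t(\Theta1_I)$, $G=G_1$, and $g^*(z)=\overline{g(\bar z)}$. Radial holomorphic functions are evaluated at $z\in\mathbb C^n$ through $\sqrt{z\cdot z}$. Define the truncated backward heat operator
$$B_tg(x)=E\big[g(x+i\sqrt t\,\mathbf Z);\ |\mathbf Z|\le20\,\omega(|x|)\big].$$
Let $\chi$ be a continuous function with values in $[0,1]$, equal to $0$ below $\omega_1/2$ and to $1$ above $\omega_1$. Put $c_\eta=2\cos(\eta/2)$. On $I$, set
$$s=\chi(\omega)\big\{B_1(GG^*)+c_\eta B_{1+\gamma}\,e^{(S+S^*)/2}\big\},$$
and set $s=0$ elsewhere. The measure $\tilde\nu$ has surface density $2\pi(1+s(y_j))/\omega(y_j)$ on the sphere of radius $y_j$.

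It suffices to check the claims along sequences with $\varepsilon,\delta\to0$, at points $r$ for which $\omega=\omega(r)$ has a limit in $[1/2,\infty]$. The evaluations of $s$ in the two cases below show that eventually $|s|\le1/2$ everywhere. Hence $\tilde\nu$ is positive, has bounded mass on unit balls, and has mass bounded below near the sphere of radius $r$. In particular, $\tilde F=P_1\tilde\nu$ satisfies $|\log\tilde F(y)|\le C(1+(|y|-r)^2)$.

The radial kernel of $P_t$, as a density in $y$, is
$$\frac{e^{-(z-y)^2/2t}}{\sqrt{2\pi t}}\,K(z,y),\qquad K=\Big(\frac yz\Big)^{\frac{n-1}2}\sqrt{2\pi v}\,e^{-v}I_{\frac n2-1}(v),\qquad v=\frac{zy}t.$$
Since $\omega/r\to0$, we have $K\to1$ uniformly for complex $z,y$ within $O(\omega)$ of $r$.

*Case 1: $\omega\to\infty$.* All estimates are uniform within any fixed multiple of $\omega$ from $r$. There $\omega(z)=(1+o(1))\omega$ and $|\Theta(z)|=e^{-(1+o(1))\omega\operatorname{Im}z}$.

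Restrict the integrals to $|y-r|\le T\omega$. For a large constant $T$, this costs less than any prescribed $e^{-C\omega^2}$. The same holds for the vertical sides of the contours below. We place these sides at points where $\Theta=-1$, so that $|1-\Theta|\ge c$ on them.

Move the contour defining $G_t(z)$ to the horizontal line through $\zeta$. The exponent is stationary at $\zeta$ and has second derivative $-1/t+O(\varepsilon)$. Hence, for $1\le t\le2$,
$$G_t(z)=(1+o(1))e^{S_t(z)},\qquad\operatorname{Re}S_t(z)=-\tfrac t2\omega^2-\omega\operatorname{Im}z+o(\omega^2). \tag{10}$$
Thus $GG^*$ and $e^{(S+S^*)/2}$ have modulus $e^{-(1+o(1))\omega^2}$. Freezing the truncation in $B_t$ at $20\omega(r)$ changes $s$ by $O(e^{-10\omega^2})$. It makes $s$ holomorphic, with modulus at most $e^{-(1-o(1))\omega^2}$.

Let $\mathbf Z'$ be an independent copy of $\mathbf Z$. On the event $|\mathbf Z'+i\mathbf Z|\le10\omega$, the law of $\mathbf Z'+i\mathbf Z$ is invariant under multiplication by complex numbers of modulus one. The mean value property therefore gives $P_tB_tg=g+O(e^{-10\omega^2})$ for both of our functions $g$. Consequently,
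$$P_\gamma(P_1s-GG^*)(r)=c_\eta|e^{S(r)}|+O(e^{-9\omega^2}). \tag{11}$$

For holomorphic $g$, the residue theorem gives
$$\sum_j\frac{2\pi g(y_j)}{\omega(y_j)}=\int g+\int_\Gamma\frac{g\,\Theta}{1-\Theta}+\int_{\bar\Gamma}\frac{g\,\Theta^*}{1-\Theta^*}.$$
Here the sum and the first integral are over the window, and $\Gamma$ joins its ends in the upper half-plane. Take $g$ to be $1+s$ times the kernel of $P_1$. Write $\Theta/(1-\Theta)=\Theta+\Theta^2/(1-\Theta)$. The term with $\Theta^2$ and without $s$ is at most $e^{-(2-o(1))\omega^2}$, by taking $\Gamma$ at height $2\omega$. The contour term containing $s$ is at most $e^{-(3/2-o(1))\omega^2}$, by taking height $\omega$. At real points, therefore,
$$\tilde F=1+G+G^*+P_1s+O(e^{-1.4\omega^2}),$$
$$\log\tilde F=G+G^*+P_1s-GG^*-\operatorname{Re}G^2+O(e^{-1.4\omega^2}).$$

Now apply $P_\gamma$. We have $P_\gamma G=G_{1+\gamma}$, and a shift to height $2\omega$ gives $P_\gamma G^2=O(e^{-2\omega^2})$. By (10) and (11),
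$$V[\tilde\nu](r)=|e^{S(r)}|\,\big(2\cos\psi(r)+c_\eta+o(1)\big).$$
Since $2\cos\eta<c_\eta<2$, all three claims follow.

*Case 2: $\omega$ has a finite limit,* again denoted by $\omega$. Then $\psi-\theta\to0$ near $r$. The radii converge locally to a lattice of spacing $\Delta=2\pi/\omega$ or, only if $\omega=1/2$, possibly to a part of it. Where $\chi(\omega)\ne0$, both $GG^*$ and $e^{(S+S^*)/2}$ tend locally uniformly to $e^{-\omega^2}$. Hence $s$ tends to
$$s_\infty=\chi(\omega)(1+c_\eta)e^{-\omega^2}\Pr(|\mathbf Z|\le20\omega).$$
For the full lattice, dominated convergence shows that $V[\tilde\nu]$, at signed distance $x$ from a lattice point, tends to $v(x)+\log(1+s_\infty)$. Here
$$v(x)=\frac1\Delta\int_0^\Delta F_\omega(y-x)\log F_\omega(y)\,dy,\qquad F_\omega(y)=1+2\sum_{k\ge1}e^{-k^2\omega^2/2}\cos k\omega y .$$
Jensen's inequality gives $v(0)>0$. The theta function $F_\omega$ decreases on $[0,\Delta/2]$, so Chebyshev's integral inequality gives $v(\Delta/2)\le\Delta^{-1}\int_0^\Delta\log F_\omega<0$.

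Expanding the logarithm for large $\omega$ gives
$$v(x)+\log(1+s_\infty)=e^{-\omega^2}\big(2\cos\omega x-1+\chi(\omega)(1+c_\eta)+o_{\omega\to\infty}(1)\big),$$
uniformly in $x$ and in the value of $\chi$. A large $\omega_1$ therefore ensures all three claims for $\omega\ge\omega_1/2$. For $1/2\le\omega\le\omega_1/2$ we have $s_\infty=0$, and $b_0$ is chosen by compactness.

Finally, consider a partial lattice. Removing spheres lowers $V[\tilde\nu]$, so claim 1 persists. At distance $|x|\le1$, a single sphere already gives the limiting value $\log(4\pi/\sqrt{2\pi})-(1+x^2)/2>0$. This proves claim 2. ∎

## Appendix C: Proof of the Theorem When $\gamma\to1$

By Lemma 1, $a\sim A\to\infty$. Put $\Omega=a^{1/3}+a\sqrt\delta$, so that $\Omega=o(a)$. Along a subsequence,
$$a/\Omega^3\to\alpha,\qquad\delta a^2/\Omega^2\to\beta,\qquad\alpha^{1/3}+\beta^{1/2}=1 .$$
Let $w=w_{\alpha,\beta}$. Lemma 1 also gives $2\kappa_p^2A^2/\Omega^2\to\beta$, so $\omega_*(Au)/\Omega\to w(u)$ uniformly.

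Let $J(r)=\#\{j:\xi_j\le r\}$. It suffices to show that $2\pi/(\Omega a)$ times the number of points $\xi_j/a$ in any interval is asymptotically at most the integral of $w$ over it, and that $2\pi N/(\Omega a)$ is asymptotically at least $\int_0^1w$.

### 1) Upper bound away from the origin

Fix a small $\mu>0$, and let $q$ solve
$$-(q^2)'=\pi\alpha/q+\beta u+\mu,\qquad q(1)=\mu .$$
It is analytic and positive on $[0,u_1]$ for some $u_1>1$. Comparison with (6) gives $0\le q^2-w^2\le\mu^2+\mu$ on $[0,1]$. Take $\eta=\mu^2/2$. Then
$$-(q^2)'-(\pi+\eta)\alpha/q-\beta u\ge\mu/2\quad\text{on }[0,1]. \tag{12}$$

Let $R=\Omega^{3/4}a^{1/4}$. Let $R_0$ be either $R$ or $u_0a$, with fixed $u_0\in(0,1)$. Put $r_*=R_0+2R\log(a/R)$ and
$$\omega(r)=\Omega\,q(r/a)\,\big(1-e^{(R_0-r)/R}\big)\big(1-e^{(r-u_1a)/R}\big).$$
On the component $I$ of $\{\omega\ge1/2\}$ containing $[r_*,a]$, this is an $\varepsilon$-profile with $\varepsilon=C\Omega/R\to0$. On $[r_*,a]$,
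$$\omega\sim\Omega q(r/a),\qquad d(r)=\frac{\Omega^2}a\big((q^2)'(r/a)+o(1)\big).$$

Write $J_*=J(r_*)$, and assume $J_*<N$, since otherwise (13) below is trivial. Choose the additive constant in $\theta$ as small as possible subject to
$$\psi(\xi_j)\ge2\pi j+\pi+\eta\qquad(J_*<j\le N).$$
Equality holds for some $j=i$. We claim that $\theta(r_-)\le2\pi(J_*+2)$.

Suppose not. Then the first test radius $y_k$ has $k\ge J_*+3$, and the test radii include $y_k,\dots,y_i,\dots,y_N$. For $k\le j\le N$, define $t_j$ by $\psi(t_j)=2\pi j+\pi$. Define $c_j$ by $\psi(c_j)=2\pi j-\pi+\eta$ if this gives a point of $I$ where $\omega\ge\omega_1$, and by $\psi(c_j)=2\pi j$ otherwise.

By Lemma 5, $V[\tilde\nu](c_j)>0>V[\tilde\nu](t_j)$. By the choice of $\theta$, we have $t_j<\xi_j$. We also have $c_j\le\xi_{j-1}$. In the first case this is again the choice of $\theta$. In the second, $c_j$ lies near $r_-$, where $\omega=O(1)$, so $c_j<r_*<\xi_{j-1}$.

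Let $\xi_j^-$ be a point slightly below $\xi_j$. Apply Lemma 4 with $\nu_1=\tilde\nu$, $\nu_2=\nu$, and
$$z=(c_k,t_k,\dots,c_N,t_N),\qquad z'=(\xi_{k-1},\xi_k^-,\xi_k,\dots,\xi_{N-1},\xi_N^-).$$
It gives $y_i\le x_i$, that is, $y_i-\xi_i\le\delta y_i$. But (9), with $b=\pi+\eta$, and (12) give
$$y_i-\xi_i-\delta y_i\ge\frac{\Omega^2}a\big(\mu/2-o(1)\big)>0 .$$
This contradiction proves the claim. Since $\psi'\sim\omega$ and $\psi(r_-)=\theta(r_-)+o(1)$, we obtain
$$J(r)-J(r_*)\le3+(1+o(1))\frac\Omega{2\pi}\int_{R_0}^rq(y/a)\,dy,\qquad r_*\le r\le a. \tag{13}$$
Letting $\mu\to0$ gives the required upper bounds, provided that $J(r_*)=o(\Omega a)$ when $R_0=R$.

### 2) The central ball

Take $R_0=R$. Then $r_*/\Omega\to\infty$ and $r_*^2=o(\Omega a)$, so it suffices to prove $J(r_*)=O(r_*^2)$. Suppose that this fails. Along a subsequence, choose $L$ with $L/r_*\to\infty$ and $J(r_*)/L^2\to\infty$. Note that $\log a=o(L^2)$.

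For $x\in\operatorname{supp}\nu$, we have $F(y)\ge c\,\nu(B(x,1))e^{-(|y-x|+1)^2/2}$. The equation $V(\gamma x)=0$ then gives $\log\nu(B(x,1))\le C+\delta^2|x|^2$. Hence, for all $x$,
$$\nu(B(x,1))+F(x)\le Ce^{|x|^2/100}. \tag{14}$$

By (5), $V$ is entire on $\mathbb C^n$, and
$$|V(x+iy)|\le C(a+|x|)^2e^{|y|^2/2\gamma}.$$
As a function of the radius, it has at least $J(r_*)$ zeros of modulus at most $r_*$. Dividing by their Blaschke factors in the disc of radius $10L$ gives
$$|V(z)|\le Ca^2e^{101L^2}4^{-J(r_*)}\le e^{-L^2}\qquad(z\in\mathbb C^n,\ |z|\le2L).$$
Now $P_{1/2}\ell(x)=E\,V(x+i\sqrt{\gamma-1/2}\,\mathbf Z)$. Split this expectation according to whether the imaginary part has norm above $L$. The last two bounds give $|P_{1/2}\ell(x)|\le e^{-L^2/3}$ for $|x|\le L$.

For $|x_0|\le3r_*$, the product formula for Gaussians gives
$$\int\phi_1(y-x_0)(F-1)\ell\,dy=\int\phi_2(x-x_0)\,P_{1/2}\ell\Big(\frac{x+x_0}2\Big)\,d(\nu-\mathcal L)(x)\le e^{-L^2/5}.$$
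Here (5) and (14) handle the region $|x|>L$. Since $(\sqrt F-1)^2\le(F-1)\ell$, the Cauchy–Schwarz inequality and (14) imply
$$\int\phi_1(y-x_0)|F-1|\,dy\le e^{-L^2/11}. \tag{15}$$

By (13), $J(2r_*)-J(r_*)\le C\Omega r_*$. We can therefore choose $x_0$ with $|x_0|\le3r_*$ such that the ball $B(x_0,h)$, with $h=c/\Omega$, does not meet $\operatorname{supp}\nu$.

Fix $g_0(x)=(1-|x|^2)|g_1(x)|^2$, where $g_1$ is a Schwartz function with compact Fourier support, concentrated enough that $\int g_0>0$. Let
$$g(x)=e^{-|x-x_0|^2/4}\,g_0\big((x-x_0)/h\big).$$
Since $g\le0$ on $\operatorname{supp}\nu$, we have $\int g\,d(\nu-\mathcal L)\le-ch^n$. On the other hand,
$$e^{-|x|^2/4+i\xi\cdot x}=P_1\big[2^{n/2}e^{|\xi|^2}e^{-|x|^2/2+2i\xi\cdot x}\big].$$
By Fourier inversion, $g=P_1g_2$ with $|g_2|\le e^{C\Omega^2}\phi_1(\cdot-x_0)$. Then (15) gives $ch^n\le e^{C\Omega^2-L^2/11}$. This is false, because $L/\Omega\to\infty$.

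### 3) Lower bound

For small $\mu>0$, now define $u_1<1$ by $w(u_1)=\mu$, and put
$$q(u)=(w(u)-\mu)(1-e^{1-u/\mu}),\qquad\mu\le u\le u_1 .$$
This function is analytic, positive inside the interval, and has simple zeros at its ends. Also, $\int q\to\int_0^1w$ as $\mu\to0$. Since the second factor is increasing and at most $1$,
$$-(q^2)'\le\big(1-\mu/w(0)\big)(\pi\alpha/w+\beta u).$$
Taking $\eta<\min(1,\mu/w(0))$, we get
$$-(q^2)'-(\pi-\eta)\alpha/w-\beta u\le-c\quad\text{on }[\mu,u_1]. \tag{16}$$

The function $\omega(r)=\Omega q(r/a)$, on the interval where it is at least $1/2$, is an $\varepsilon$-profile with $\varepsilon=C\Omega/a$. So are its translates to the right. It has $(1+o(1))\frac{\Omega a}{2\pi}\int q$ radii $y_j$. Suppose that this number exceeds $N$, and index the radii so that the largest is $y_N$.

Define $t_j$ by $\psi(t_j)=2\pi j+\pi$. For $1\le j\le N$, define $c_j$ by $\psi(c_j)=2\pi j+b$. Here $b=\pi-\eta$ if this gives a point where $\omega\ge\omega_1$, and $b=b_0$ otherwise. In both cases,
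$$b/\omega(c_j)\ge(\pi-\eta)/(\Omega w(c_j/a)).$$
In the first case this follows from $q\le w$, and in the second from $\omega(c_j)=O(1)$. By (9) and (16),
$$y_j-c_j<\delta y_j\qquad(1\le j\le N). \tag{17}$$

Let $s=\max_j(\xi_j-c_j)$, attained at $j=i$. By (8), $s\ge\gamma a-c_N>0$. Let $\tilde\nu$ be the test measure for the profile and phase translated by $s$. Let $\xi_j^+$ be a point slightly above $\xi_j$. Apply Lemma 4 with $\nu_1=\nu$, $\nu_2=\tilde\nu$, and
$$z=(0,\xi_1,\xi_1^+,\xi_2,\dots,\xi_{N-1}^+,\xi_N),\qquad z'=(t_0,c_1,t_1,\dots,c_N)+s .$$
If $x_1=0$, replace $z_2<z_3$ by small positive numbers and use the last clause of that lemma. We obtain $x_i\le y_i+s$. Hence
$$c_i+s=\gamma x_i\le\gamma(y_i+s),$$
which contradicts (17). Therefore $N\ge(1+o(1))\frac{\Omega a}{2\pi}\int q$, and letting $\mu\to0$ completes this case. ∎

## Appendix D: Proof of the Theorem When $\gamma$ Stays Away From 1

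By Lemma 1, $\gamma\sim p/(1+p)$, $\delta\sim1/(1+p)$, and $a\to\infty$. Put
$$\cosh\tau=1/\gamma,\qquad\kappa=\tanh(\tau/2),\qquad\Lambda=\kappa a^2/2\sim\kappa_pA^2/2 .$$
Since $a^2\ge1/\gamma$, we have $c\le\tau\le C\log a$. In this appendix, $X\lesssim Y$ means $X\le a^CY$. Let $W(y)=e^{-\delta|y|^2/2\gamma}$, $\sigma=\nu-\mathcal L$, and
$$D=\int W(F\log F-F+1),\qquad Q=\int W(F-1)^2 .$$

Let $H=(-\Delta+\kappa^2|x|^2)/(2\kappa)-n/2$. Its eigenspaces with eigenvalue at most $k$ span the functions $e^{-\kappa|x|^2/2}$ times polynomials of degree at most $k$. By Mehler's formula, $e^{-tH}$ has kernel
$$\Big(\frac{\kappa}{\pi(1-e^{-2t})}\Big)^{n/2}\exp\Big(-\kappa\,\frac{(|x|^2+|x'|^2)\cosh t-2x\cdot x'}{2\sinh t}\Big). \tag{18}$$
A Gaussian integration shows that $P_1WP_1=c_ae^{-\tau H}$, where $1\lesssim c_a\lesssim1$. Formula (18) also gives $\|e^{-tH}g\|_2\le Ct^{-n/4}\|g\|_1$ for $t\le1$.

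### 1) Bounds that do not use optimality

This step uses only (5) and the fact that $\nu$ is a positive radial measure on $|x|\le a$.

Let $g$ be $e^{-\kappa|x|^2/2}$ times a polynomial of degree at most $k$, where $1\le k\lesssim1$. Then $\|g\|_2\le e\|e^{-H/k}g\|_2\lesssim\|g\|_1$. Hence
$$\Big|\int g\,d\sigma\Big|\le\|e^{-\tau H/2}\sigma\|_2\,\|e^{\tau H/2}g\|_2\lesssim Q^{1/2}e^{\tau k/2}\|g\|_1 . \tag{19}$$
Taking $g=e^{-\kappa|x|^2/2}\prod_j(|x|^2-x_j^2)^2$ gives
$$Q\gtrsim e^{-4\tau N}\quad\text{if }N\le\Lambda. \tag{20}$$

Next, let $s_K$ be the largest zero of the Laguerre polynomial $L_K^{(n/2-1)}(\kappa s/2)$, and let $\Pi(s)$ be this polynomial divided by $s-s_K$. It is classical that $\kappa s_K/2=4K+O(K^{1/3})$ [16]. Choose the least $K$ with $s_K\ge a^2+1$, so that $4K=\Lambda+O(\Lambda^{1/3})$. Put
$$g=(a^2-|x|^2)\,\Pi(|x|^2)^2e^{-\kappa|x|^2/2}.$$
This function is nonnegative on the ball. Gauss–Laguerre quadrature gives
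$$-\int g=(s_K-a^2)\int\Pi^2e^{-\kappa|x|^2/2}\gtrsim\|g\|_1 .$$
By (19),
$$Q\ge e^{-\Lambda\tau-o(\Lambda)}. \tag{21}$$

By (5), $F\le1/2$ for $|y|\ge Ca$, so $D\ge e^{-a^C}$. Use $\ell^2\le C(1+\ell^2)(F\log F-F+1)$ for $|y|\le a^{C'}$, with $C'$ large, and the decay of $W$ beyond that radius. This gives
$$\int W\ell^2\lesssim D. \tag{22}$$

We also claim that
$$D\le e^{-\Lambda\tau+o(\Lambda)}\quad\Longrightarrow\quad Q\lesssim D. \tag{23}$$
Define $r_1$ by $W(r_1)=D$, so that $r_1\lesssim1$. Let $r_2=2\gamma a/(1+\gamma)$. Then
$$-\log W(r_2)=\frac{2\Lambda\tanh(\tau/2)}{\cosh^2(\tau/2)}\le\frac{\Lambda\tau}{\cosh^2(\tau/2)},$$
so $r_1\ge r_2$ for large $a$.

The support condition gives $|\nabla\ell(y)|\le a+|y|$ and $\ell'(r)\le a-r$. If $|y|\le r_1$ and $F(y)\ge10$, integration over a ball of radius $a^{-C}$ about $y$ gives $D\gtrsim W(y)F(y)\ge DF(y)$. Thus $F\lesssim1$ on $|y|\le r_1$, and this region contributes $\lesssim D$ to $Q$.

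For $r\ge r_2$, we have $(\log WF^2)'\le-2(r-r_2)$. Hence $\int_{|y|>r_1}W(F^2+1)\lesssim D$, which proves (23). Together, (21) and (23) give
$$D\ge e^{-\Lambda\tau-o(\Lambda)}. \tag{24}$$

### 2) Consequences of optimality

Put
$$U(x)=P_1(W\ell)(x)=\gamma^{n/2}e^{-\delta|x|^2/2}V(\gamma x).$$
By (4), $U\ge0$ on $|x|\le a$, and $U=0$ on $\operatorname{supp}\nu$. Therefore
$$-\int U=\int U\,d\sigma=\int W(F-1)\ell\ge D .$$
The function $M(t)=\|e^{tH}U\|_2$ is log-convex for $t\le\tau/2$. The identity for $P_1WP_1$ and (22) give $M(\tau/2)\lesssim D^{1/2}$. By (18) and the Cauchy–Schwarz inequality, for $a^{-1}\le t\le\tau/2$,
$$|U(x+iy)|\lesssim M(t)\exp\Big(-\frac\kappa2\big(|x|^2\tanh t-|y|^2\coth t\big)\Big). \tag{25}$$

Since $U\ge0$ on the ball and $\int U<0$, we have $\|U\|_1\le2\int_{|x|>a}|U|$. With $t_1=a^{-1/2}$, it follows that
$$\max\big(D,\,M(-a^{-2})\big)\lesssim\|U\|_1\lesssim M(t_1)\,e^{-\Lambda\tanh t_1}.$$
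By convexity, the slope of $\log M$ on $[t_1,\tau/2]$ is at least $\Lambda(1-O(1/a))$. Thus, on this interval,
$$D\,e^{\Lambda t-o(\Lambda)}\le M(t)\le D^{1/2}e^{-\Lambda(\tau/2-t)+o(\Lambda)} .$$
Combining this with (24) gives
$$D=e^{-\Lambda\tau+o(\Lambda)},\qquad M(t)=e^{\Lambda(t-\tau)+o(\Lambda)} . \tag{26}$$
Now (20) and (23) imply
$$N\ge\Lambda/4-o(\Lambda). \tag{27}$$

### 3) The zeros of $U$

Fix $t_0>0$ with $2t_0<\inf\tau$. For $z\in\mathbb C^n$, put
$$v_a(z)=\tau+\Lambda^{-1}\log|U(az)|,\qquad\Phi_t(z)=t-|\operatorname{Re}z|^2\tanh t+|\operatorname{Im}z|^2\coth t .$$
By (25) and (26), for each fixed $t\in(0,t_0)$,
$$v_a\le\Phi_t+o(1)\quad\text{uniformly on }\mathbb C^n. \tag{28}$$

The complex orthogonality relation for Hermite polynomials [17], applied in each coordinate, states that
$$\int_{\mathbb C^n}|U(x+iy)|^2e^{\kappa(|x|^2\tanh t-|y|^2\coth t)}\,dx\,dy=c_{t,\kappa}\,M(t)^2 .$$
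For fixed $t$, the constant is bounded above and below. By (26), it follows that $\int_{\mathbb C^n}e^{2\Lambda(v_a-\Phi_t)}=e^{o(\Lambda)}$.

Fix $t\in(0,t_0)$. By (28) with a slightly larger parameter, the complement of a fixed ball contributes negligibly to this integral. Hence there are bounded points $z_a$ with $v_a(z_a)\ge\Phi_t(z_a)-o(1)$. Replacing $z_a$ by $(\sqrt{z_a\cdot z_a},0,\dots,0)$ preserves $v_a$ and does not increase $\Phi_t$. We may therefore work on $\mathbb C$ and assume that $z_a\to z_0$.

By (28), $\Phi_t(z_0)\le\Phi_s(z_0)$ for all $s$ near $t$. Thus $\partial_t\Phi_t(z_0)=0$, which says that $z_0$ lies on the ellipse $\{\cos\zeta:\operatorname{Im}\zeta=t\}$. On the ellipse with any parameter $s>0$, the function $\Phi_s$ equals
$$\Phi(\cos\zeta)=\operatorname{Im}(\zeta-\sin\zeta\cos\zeta).$$
The function $\Phi$ is harmonic off $[-1,1]$. Its Riesz measure $\Delta\Phi/2\pi$ is $\frac2\pi\sqrt{1-u^2}\,du$ on $[-1,1]$.

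The functions $v_a$ are subharmonic on $\mathbb C$, are locally bounded above, and do not tend to $-\infty$ locally uniformly. By the compactness theorem for subharmonic functions [18, Thm. 4.1.9], a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$, with $v(z_0)\ge\limsup v_a(z_a)\ge\Phi(z_0)$.

By (28), $v\le\Phi$ on the connected domain $\{\cos\zeta:0<\operatorname{Im}\zeta<t_0\}$. The maximum principle gives $v=\Phi$ there. Taking Laplacians, the counting measure of the zeros of $U(az)$, divided by $\Lambda$, converges near $[-1,1]$ to $\frac2\pi\sqrt{1-u^2}\,du$.

Every $x_j\in(0,a)$ is a zero of $U$ of multiplicity at least two. The number of points $x_j/a=\rho_j/A$ in any interval $[u',u'']\subseteq[0,1]$ is therefore at most
$$\frac\Lambda\pi\int_{u'}^{u''}\sqrt{1-u^2}\,du+o(\Lambda).$$
On $[0,1]$ this bound matches (27), so equality holds on every interval. Finally, $\Lambda\sim\kappa_pA^2/2$. Since $\kappa_p^3A^2\to\infty$, we also have $\omega_*(Au)/(\kappa_pA)\to\sqrt{1-u^2}$ uniformly. This completes the proof of the theorem. ∎

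### 4) Proof of Remark 2

For fixed $p$, Lemma 1 gives $\lambda>0$ eventually, so the average constraint holds with equality. The gap to the Shannon capacity is then the divergence $D(f\|\phi_{1+p})$.

Among all positive multiples $g$ of centered isotropic Gaussian densities, $\phi_{1+p}$ minimizes $\int(f\log(f/g)-f+g)$. For $g=f_0$, this integral is a bounded multiple of $D$. By (26), the gap is at most $e^{-\Lambda\tau+o(\Lambda)}$.

For the reverse inequality, repeat the normalization of Section II with $\phi_{1+p}$ in place of $f_0$, and with $\gamma=p/(1+p)$. The resulting measure is supported on the ball, and the logarithm of its mass is $O(a^2)$. Hence (5) holds, and (24) applies. In both normalizations, $\tau\to\operatorname{arccosh}(1+1/p)$ and
$$\Lambda\tau\sim\frac{\kappa_pA^2\tau}2\sim\frac{\tau\coth\tau}{2p}\,u_p. \qquad ∎$$
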